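\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sh}{\mathsf s}

\begin{document}

\title[Sharp asymptotics of Prandtl equations with suction]
{Global stability and sharp asymptotics of steady Prandtl equations with suction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wang recently proved that small, localized perturbations of the suction
profile $1-e^{-ay}$ of the steady Prandtl equations decay algebraically
downstream. We show that this profile attracts every Oleinik solution, with no
smallness or localization assumption, and we find the leading term of the error.
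If $ye^{ay/2}(u_0-1)$ is integrable, the error is $x^{-3/2}e^{-a^2x/4}$ times a
multiple of a universal profile, up to lower order terms. Both the rate and the
integrability condition are optimal. For all other data the leading term is an
explicit integral of the inflow. It gives matching upper and lower bounds
whenever $u_0-1$ has one sign near infinity. The main step compares the
nonlinear flow with a heat flow, even when the perturbation decays arbitrarily
slowly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
When fluid is withdrawn through a flat plate at a uniform speed $a>0$, diffusion
away from the wall is opposed by transport towards it. The boundary layer is then
expected to settle down to a state independent of $x$; see \cite{SG}. We study
this process for the steady Prandtl system on $\mathbb R^+\times\mathbb R^+$,
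\begin{equation}\label{prandtl}
\begin{cases}
uu_x+vu_y-u_{yy}=0,\qquad u_x+v_y=0,\\
u(0,y)=u_0(y),\quad u|_{y=0}=0,\quad v|_{y=0}=-a,\quad \lim\limits_{y\to\infty}u=1.
\end{cases}
\end{equation}
The expected limit is the suction profile $(\bar u,\bar v)=(1-e^{-ay},-a)$. We
work with the solutions given by the following theorem; see \cite{OS} and
\cite[Theorem 1.1]{LW}.

\begin{thm}[Oleinik]\label{oleinik}
Suppose that, for some $\alpha\in(0,1)$,
\begin{equation}\label{data}
\begin{gathered}
u_0\in C^{2,\alpha}([0,\infty)),\quad u_0(0)=0,\quad u_0'(0)>0,\quad
u_0>0\ \text{ on }(0,\infty),\\
u_0''+au_0'=O(y^2)\ \text{ as }y\to0,\qquad u_0\to1\ \text{ as }y\to\infty .
\end{gathered}
\end{equation}
Then \eqref{prandtl} has a unique global classical solution with $u>0$ for $y>0$.
The functions $u,u_y,u_{yy}$ are bounded and continuous on every strip
$[0,L]\times[0,\infty)$.
\end{thm}

The pair $(u,v/a)(x/a^2,y/a)$ solves \eqref{prandtl} with unit suction.
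\emph{From now on we take $a=1$.} The general case is recovered by replacing
$(x,y)$ with $(a^2x,ay)$.

In the von Mises coordinates
\[
t=x,\qquad \xi=\xi(x,y)=\int_0^yu(x,y')\,dy',
\]
the velocity $U(t,\xi)=u(x,y)$ solves a porous medium equation with drift,
\begin{equation}\label{pme}
U_t=U_\xi+\tfrac12(U^2)_{\xi\xi},\qquad U(t,0)=0,\qquad U(0,\xi)=U_0(\xi).
\end{equation}
The function $U$ is continuous in the closed quadrant. It is positive, hence
smooth, in the open quadrant.

\subsection{Related works}
For an impermeable wall, Serrin \cite{Serrin} proved that Oleinik solutions
converge to the Blasius profile. Iyer \cite{Iyer} obtained a rate for small
perturbations, and Wang--Zhang \cite{WZ} obtained one for large, rapidly decaying
ones. The optimal rate $x^{-1}$ is due to Jia--Lei--Yuan \cite{JLY}; see
Gao--Zhao \cite{GZ} for derivatives.

With uniform suction, the approach to $\bar u$ was computed by Iglisch
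\cite{Iglisch}. For formal downstream expansions of boundary layers we refer to
Stewartson \cite{Stewartson}. The closest rigorous work, and our starting point,
is that of Li--Wang \cite{LW}. They assume that $u_0-\bar u$ is small in
$L^1\cap H^1$ and that its derivative is small in $L^\infty$, and they prove
global weighted energy estimates. If also $y^{m/2}(u_0-\bar u)\in L^2$, they
obtain the rate $x^{-m/2}$ in von Mises coordinates. Under a further smallness
condition depending on $m$, they obtain it in physical coordinates. Different
questions about suction, for the Navier--Stokes equations, are treated by
Miklav\v ci\v c \cite{Mik} (stability in time) and by
Mazzucato--Wang--Wang--Wang--Wei \cite{MWWWW} (the inviscid limit).

Two features of our results are familiar from other problems. In outflow problems
spatial decay is converted into temporal decay; see for instance \cite{KNNZ}. The
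factor $x^{-3/2}$ and the moment condition \eqref{loc} below come from the
Dirichlet heat kernel, as they do in Bramson's work \cite{Bramson} on the
Fisher--KPP equation. The rate $x^{-3/2}e^{-x/4}$ can thus be predicted by
linearization, and we claim no novelty for that prediction. Our contribution is
the nonlinear theory for all data \eqref{data}.

\subsection{Formulation and main results}
Let $V(\xi)$ be the suction profile in von Mises coordinates. Thus
$V(\xi)=\bar u(z)$, where $z=z(\xi)$ is defined by $\xi=z-1+e^{-z}$. Set
\[
\rho=U-V,\qquad \phi=\tfrac12(U^2-V^2),\qquad
E(t)=\sup_{\xi>0}\Big|\frac{U^2(t,\xi)}{V^2(\xi)}-1\Big|,
\]
and write $\rho_0=U_0-V$ and $E_0=E(0)$. The first result is global stability.

\begin{thm}\label{T1}
Assume \eqref{data}. Then $E$ is finite, nonincreasing and tends to zero, and
\[
\sup_{y>0}\Big|\frac{u(x,y)}{\bar u(y)}-1\Big|\le CE(x),
\]
where $C$ depends only on $u_0$.
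\end{thm}

To describe the rate, let $H(\tau,r)=(4\pi\tau)^{-1/2}e^{-r^2/4\tau}$ and
\[
G(\tau,p,\xi)=H(\tau,\xi-p-\tau)\big(1-e^{-p\xi/\tau}\big),\qquad
K(\tau,\xi)=\frac\xi\tau H(\tau,\xi-\tau),\qquad
\omega(\tau)=\tau^{-3/2}e^{-\tau/4}.
\]
For bounded $g$, the function $S(\tau)g(p)=\int_0^\infty G(\tau,p,\xi)g(\xi)\,d\xi$
is the bounded solution of $h_\tau=h_p+h_{pp}$ on $p>0$ with $h|_{p=0}=0$ and
$h|_{\tau=0}=g$. Define
\[
\|g\|_\tau=\sup_{p>0}S(\tau)|g|(p),\qquad \cR(x)=\|\rho_0\|_x+E_0\,\omega(x).
\]
By Lemma \ref{kernel} below, for $x\ge1$ and with absolute constants,
\begin{equation}\label{Rexplicit}
\cR(x)\sim E_0\,\omega(x)+\int_0^xK(x,\eta)|\rho_0(\eta)|\,d\eta
+\sup_{r\ge x}\frac1{\sqrt x}\int_r^{r+\sqrt x}|\rho_0(\eta)|\,d\eta .
\end{equation}
In particular $\cR(x)\to0$, since $\rho_0$ vanishes at infinity.

\begin{thm}\label{T2}
Assume \eqref{data}. Then
\[
E(x)+\sup_{y>0}\Big|\frac{u(x,y)}{\bar u(y)}-1\Big|\le C\,\cR(x)
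\qquad\text{for }x\ge1 .
\]
The constant $C$ depends only on $u_0$. It is absolute if $E_0\le\epsilon_0$, for
an absolute $\epsilon_0>0$.
\end{thm}

The next two theorems give the leading term. For $0\le\mu\le\frac12$ put
$\lambda=\mu(1-\mu)$, and let $Z_\mu$ solve
\begin{equation}\label{Z}
Z_\mu''+Z_\mu'+\lambda\bar uZ_\mu=0,\qquad Z_\mu(0)=b_\mu,\qquad Z_\mu'(0)=0 .
\end{equation}
The constant $b_\mu$ and the profile $P_\mu$ are defined by
\begin{equation}\label{P}
b_\mu=(1-\mu)e^\mu\bigg(\sum_{k\ge0}
\frac{(k+1-\mu)\lambda^k}{k!\,(2-2\mu)_k}\bigg)^{-1},\qquad
P_\mu(y)=\int_0^ye^{s-y}Z_\mu(s)\,ds,
\end{equation}
where $(c)_k=c(c+1)\cdots(c+k-1)$. One has $P_\mu>0$ on $(0,\infty)$,
$P_\mu'(0)=b_\mu$ and $P_0=\bar u$. In terms of modified Bessel functions,
$b_{1/2}=\sqrt e/(I_0(1)+I_1(1))$. There are two cases, according to whether
\begin{equation}\label{loc}
\int_0^\infty ye^{y/2}|u_0(y)-1|\,dy<\infty .
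\end{equation}

\begin{thm}\label{T3}
Assume \eqref{data} and \eqref{loc}. Then the limit
\[
\gamma=\gamma[u_0]=\lim_{t\to\infty}\frac{e^{t/4}}{\sqrt{4\pi}}
\int_0^\infty\xi e^{\xi/2}\rho(t,\xi)\,d\xi
\]
exists and is finite. As $x\to\infty$, uniformly in $y>0$,
\begin{equation}\label{asy1}
u(x,y)=\bar u(y)+x^{-3/2}e^{-x/4}\big(\gamma P_{1/2}(y)+o(1)\,\bar u(y)\big).
\end{equation}
Moreover, if two distinct data of this kind satisfy $U_0\ge\tilde U_0$, then
$\gamma[u_0]>\gamma[\tilde u_0]$. In particular $\gamma\ne0$ when
$\rho_0\not\equiv0$ has one sign.
\end{thm}

\begin{thm}\label{T4}
Assume \eqref{data}, and suppose that \eqref{loc} fails. Then
$\cR(x)/\omega(x)\to\infty$. Put $\mu(x,\eta)=\frac12(1-\eta/x)_+$. As
$x\to\infty$, uniformly for $y$ in bounded subsets of $(0,\infty)$,
\begin{equation}\label{inner}
u(x,y)=\bar u(y)+\int_0^\infty K(x,\eta)\,P_{\mu(x,\eta)}(y)\,\rho_0(\eta)\,d\eta
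+o(\cR(x))\,\bar u(y).
\end{equation}
As $\min\{x,y\}\to\infty$,
\begin{equation}\label{outer}
u(x,y)=\bar u(y)+S(x)\rho_0\big(\xi(x,y)\big)+o(\cR(x)).
\end{equation}
If $u_0-1$ or $\rho_0$ does not change sign near infinity, then
\begin{equation}\label{twosided}
\sup_{y>0}|u(x,y)-\bar u(y)|\sim\cR(x)\qquad\text{for all large }x.
\end{equation}
\end{thm}

Letting $y\to0$ in \eqref{asy1} and \eqref{inner} gives the asymptotics of the
wall shear $u_y(x,0)$. For regular tails the integral in \eqref{inner} can be
evaluated.

\begin{cor}\label{tails}
Assume \eqref{data} and $u_0(y)-1=(B+o(1))y^\beta e^{-\mu y}$ as $y\to\infty$,
with $B\ne0$ and $\mu\ge0$. Let $B'=B\exp(-\mu\int_0^\infty(1-u_0)\,dy)$ if
$\mu>0$, and $B'=B$ if $\mu=0$. In the cases
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
 & r(x) & c\\ \hline
0\le\mu<\frac12 & x^\beta e^{-\mu(1-\mu)x} & (1-2\mu)^{1+\beta}\\
\mu=\frac12,\ \beta>-2 & x^{(\beta-1)/2}e^{-x/4} & 2^\beta\pi^{-1/2}\,\Gamma(1+\beta/2)\\
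\mu=\frac12,\ \beta=-2 & x^{-3/2}e^{-x/4}\log x & (4\sqrt\pi)^{-1}
\end{array}
\]
we have $\sup_y|u-\bar u|\sim r(x)$ for large $x$, and
$(u-\bar u)/r(x)\to cB'P_\mu$ locally uniformly in $y$. In all other cases
Theorem \ref{T3} applies.
\end{cor}

\begin{remark}
Suppose that $y^{m/2}(u_0-\bar u)\in L^2$ for some real $m\ge0$, as in \cite{LW}.
Theorem \ref{T2} then gives the rate $o(x^{-m/2-1/4})$ with no smallness
assumption, and this exponent is optimal; see Lemma \ref{algebraic}.
\end{remark}

\begin{remark}
For data with $u_0\le1$, in particular for monotone data, the error is
$O(x^{-3/2}e^{-x/4})$ if and only if \eqref{loc} holds. In general the leading
term may cancel. This happens if $\gamma=0$, which is possible for at most one
member of an ordered family of data, and it may happen for an oscillating tail.
We do not identify the next term in these cases.
\end{remark}

\subsection{Main idea}
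1. Theorem \ref{T1} follows from the maximum principle. The drift in \eqref{pme}
provides exponential barriers, and $V^2$ is a strict supersolution at the wall.

2. For the rate we test the equation for $|\rho|$ against
$\psi(t,\xi)=G(T-t,p,\xi)$. This gives
\[
\frac d{dt}\int|\rho|\psi\le-\int(1-V)|\rho|\psi_{\xi\xi}
+\frac12\int\rho|\rho|\psi_{\xi\xi}.
\]
The kernel $\psi$ is convex for $\xi\le(T-t)/2$ once $T-t\ge16$, so the degeneracy
at the wall has a favorable sign. The quadratic term is the main difficulty,
because $E$ may decay arbitrarily slowly. We bound it by $\int\rho_\xi^2\psi$,
using a Hardy inequality for the weight $\psi$, and we recover that quantity from
an $L^2$ estimate with the same weight. The Hardy inequality leaves a factor
$1/(T-t)$, whose integral is not bounded uniformly in $T$. For $t\ge T/2$ we
therefore move both derivatives onto $\rho$ in the far field, which replaces this
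factor by $1/t$.

3. The same estimates show that $\rho$ agrees with a solution of
$h_t=h_\xi+h_{\xi\xi}$ up to $(Ce^{-\xi/2}+o(1))\cR$. A Liouville argument for the
linearized equation then determines the profile near the wall.

\subsection{Notations}
We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ for $f\lesssim g\lesssim f$.
Unless otherwise stated, the constants $c,C>0$ may depend on $u_0$ but on nothing
else. An integral without limits or differential is taken in $\xi$ over
$(0,\infty)$. We fix a smooth function $\zeta$ with $0\le\zeta\le1$, $\zeta=0$ on
$[0,1]$ and $\zeta=1$ on $[2,\infty)$.

\section{Global Stability}

\subsection{Useful estimates}
The definition of $V$ gives
\begin{equation}\label{V}
V'=\frac{1-V}V,\qquad 1-V=e^{-\xi-V},\qquad V\sim\min\{1,\sqrt\xi\}.
\end{equation}
Hence $1-V\sim e^{-\xi}$, and each derivative of $V$ is $O(e^{-\xi})$ for
$\xi\ge1$. Note also that $|\rho|\le EV$. Let
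\[
\cL=\partial_t-\partial_\xi-U\partial_\xi^2+A,\qquad A=\frac{2(1-V)}{V(U+V)}>0 .
\]
By \eqref{pme} and \eqref{V},
\begin{equation}\label{L}
\cL(U^2)=\cL(V^2)=AU^2,\qquad \cL\phi=0 .
\end{equation}
The weak maximum principle holds for $\cL$ on $[t_0,t_1]\times[0,L]$, for bounded
continuous functions that are smooth in the interior. It also holds for
$L=\infty$, since $\cL(1+\xi+2t)\ge1$.

The first part of the next lemma is a comparison of the type used in
\cite{JLY,GZ,LW}.

\begin{lem}\label{rough}
We have $U\sim V$, with constants depending only on the bounds for $U_0/V$. The
function $E$ is finite and nonincreasing, and $\rho(t,\xi)\to0$ as
$t+\xi\to\infty$.
\end{lem}

\begin{proof}
Since $(U_0^2)'(0)=2u_0'(0)>0$, \eqref{data} gives $U_0\sim V$. By \eqref{L},
$\cL(U^2-kV^2)=(1-k)AU^2$. Thus the inequalities $k_1V^2\le U^2\le k_2V^2$ are
preserved in $t$ whenever $k_1\le1\le k_2$. This proves the assertions on $U$ and
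$E$.

Let $\theta=1/(2\sup U)$. Then $\cL e^{-\theta\xi-\theta t/2}\ge0$. For each
$\delta>0$ there is $C_\delta$ with
$|\phi(0,\xi)|\le\delta+C_\delta e^{-\theta\xi}$. The maximum principle gives
$\frac12\rho^2\le|\phi|\le\delta+C_\delta e^{-\theta\xi-\theta t/2}$.
\end{proof}

\begin{lem}\label{wall}
There is $\xi_1\in(0,1]$ with the following property. Let $w$ be continuous on
$[t_0,t_1]\times[0,\xi_1]$ and smooth in the interior, with $w(t,0)=0$ and
$|\cL w|\le\delta$. Then
\[
\sup_{\xi\le\xi_1}\frac{|w(t_1,\xi)|}{V^2}\lesssim\delta
+e^{t_0-t_1}\sup_{\xi\le\xi_1}\frac{|w(t_0,\xi)|}{V^2}
+\sup_{t_0\le t\le t_1}e^{t-t_1}|w(t,\xi_1)| .
\]
Both $\xi_1$ and the constant depend only on the bounds for $U/V$.
\end{lem}

\begin{proof}
We have $\cL(V^2)=AU^2\gtrsim1-V$. Hence $\cL(V^2)\ge V^2+c$ on $(0,\xi_1]$ if
$\xi_1$ is small, and there $\cL(e^{t_1-t}V^2)\ge c$ for $t\le t_1$. Compare
$\pm w$ with a multiple of $e^{t_1-t}V^2$.
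\end{proof}

\begin{lem}\label{interior}
Let $\xi\ge\xi_*>0$ and $0<d\le\frac12\min\{\xi,\sqrt t\}$, and put
\[
\mathcal Q=\{(t',\xi'):0\le t-t'\le d^2,\ |\xi'-\xi-(t-t')|\le d\}.
\]
Then for every $k\ge0$,
\[
d^k|\partial_\xi^k\rho(t,\xi)|\le Cd^{-3}\iint_{\mathcal Q}|\rho|,
\]
where $C$ depends only on $k$, $\xi_*$ and the bounds for $U/V$ on $\mathcal Q$.
\end{lem}

\begin{proof}
Write $(t',\xi')=(t+d^2s,\ \xi-d^2s+d\,r)$ with $(s,r)\in[-1,0]\times[-1,1]$. In
these variables $U$ and $V$ both solve $W_s=(WW_r)_r$, and both lie between two
positive constants. By the interior H\"older and Schauder estimates
\cite{LSU,Lieberman}, all their derivatives are bounded on
$[-\frac12,0]\times[-\frac12,\frac12]$. There $\rho$ solves
$\rho_s=(\frac{U+V}2\rho)_{rr}$, a uniformly parabolic linear equation with smooth
coefficients. The local $L^1$--$L^\infty$ estimate and the Schauder estimates give
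the claim.
\end{proof}

\begin{lem}\label{kato}
Let $U,\tilde U$ come from two data satisfying \eqref{data}, and let
$w=U-\tilde U$. Let $\psi\ge0$ be smooth on $[t_0,t_1]\times[0,\infty)$, vanish at
$\xi=0$, and decay exponentially in $\xi$ together with its derivatives. Then
\[
\frac d{dt}\int w\psi=\int w\Big(\psi_t-\psi_\xi+\frac{U+\tilde U}2\psi_{\xi\xi}\Big).
\]
The same holds with $\le$, in the sense of distributions in $t$, when $w$ is
replaced by $w_+$, $w_-$ or $|w|$.
\end{lem}

\begin{proof}
In the open quadrant, $w_t=w_\xi+(\frac{U+\tilde U}2w)_{\xi\xi}$. By Kato's
inequality, $w_\pm$ are distributional subsolutions of this equation. Test against
$\psi^r=\zeta(\xi/r)\psi$ and let $r\to0$. On $[0,2r]$ we have
$(U+\tilde U)|w|\lesssim r$, $|\psi^r_\xi|\lesssim1$ and
$|\psi^r_{\xi\xi}|\lesssim1/r$, so this interval contributes $O(r)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
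By Lemma \ref{rough}, $\phi/V^2\to0$ uniformly on $\xi\ge\xi_1$. Lemma \ref{wall}
with $w=\phi$ extends this to $\xi\le\xi_1$. Thus $E(t)\to0$.

Let $\xi=\xi(x,y)$ and $z=z(\xi)$. Since $y=\int_0^\xi U^{-1}d\xi'$ and
$z=\int_0^\xi V^{-1}d\xi'$, we have $z\sim y$ and
\begin{equation}\label{phys}
u(x,y)-\bar u(y)=\rho(x,\xi)+\bar u(z)-\bar u(y),\qquad
z-y=\int_0^\xi\frac\rho{UV}\,d\xi' .
\end{equation}
It follows that
\begin{equation}\label{shift}
|z-y|\le E(x)y,\qquad |\bar u(z)-\bar u(y)|\le E(x)\,ye^{-cy}.
\end{equation}
As $|\rho|\le E\bar u(z)$, we conclude that $|u-\bar u|\lesssim E(x)\bar u(y)$.
The constant depends only on the bounds for $U_0/V$. \qed

\section{Decay Estimates}

\subsection{Estimates for the kernel}
All constants in this subsection are absolute. We use two other forms of $G$:
\begin{equation}\label{Gforms}
G=e^{\frac{\xi-p}2-\frac\tau4}\big(H(\tau,p-\xi)-H(\tau,p+\xi)\big)
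=K(\tau,\xi)\,e^{-\frac p2-\frac{p^2}{4\tau}}\,\frac{\sinh(p\xi/2\tau)}{\xi/2\tau}.
\end{equation}
The first shows that $G_\tau=G_{\xi\xi}-G_\xi$.

\begin{lem}\label{kernel}
Let $g$ be bounded.

\textup{(i)} As $\tau\uparrow\infty$, $G/\omega(\tau)$ increases to
$(4\pi)^{-1/2}pe^{-p/2}\xi e^{\xi/2}$. The norm $\|g\|_\tau$ is nonincreasing in
$\tau$, and $\|g\|_\tau/\omega(\tau)$ is nondecreasing.

\textup{(ii)} For $\tau\ge1$,
\begin{gather*}
\|g\|_\tau\sim\int_0^\tau K|g|\,d\xi
+\sup_{r\ge\tau}\frac1{\sqrt\tau}\int_r^{r+\sqrt\tau}|g|\,d\xi,
\qquad \int K|g|\lesssim\|g\|_\tau,\\
\sup_{p>0}\int|G_{\xi\xi}||g|\lesssim\|g\|_\tau+\omega(\tau)\|g\|_{L^\infty}.
\end{gather*}

\textup{(iii)} For $\tau\ge16$,
$\int e^{-\xi}|G_{\xi\xi}|\lesssim\omega(\tau)(1+p)e^{-p/2-p/\sqrt\tau}$.
\end{lem}

\begin{proof}
(i) We have
\[
\sqrt{4\pi}\,G/\omega=e^{(\xi-p)/2}\cdot e^{-(\xi-p)^2/4\tau}\cdot\tau(1-e^{-p\xi/\tau}),
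\]
and each factor is nondecreasing in $\tau$. Also, $S(\tau)$ is a contraction
semigroup on $L^\infty$.

(ii) With $r=\xi-p-\tau$, differentiation gives
\[
|G_{\xi\xi}|\lesssim\Big(1+\frac{r^2}{\tau^2}\Big)H(\tau,r)
\Big[\min\Big\{1,\frac{p\xi}\tau\Big\}
+\frac p\tau\Big(1+\frac p\tau\Big)e^{-p\xi/\tau}\Big].
\]
For $\xi\ge\tau$ the bracket is bounded, and so
\begin{equation}\label{gauss}
G+|G_{\xi\xi}|\lesssim\tau^{-1/2}e^{-(\xi-p-\tau)^2/8\tau},\qquad
K\lesssim\tau^{-1/2}e^{-(\xi-\tau)^2/8\tau}.
\end{equation}
For $\xi\le\tau$ we have $|r|\le p+\tau$ and
$H(\tau,r)=H(\tau,\xi-\tau)e^{-p(\tau-\xi)/2\tau}e^{-p^2/4\tau}$. If
$\xi\le\tau/2$, the first exponential absorbs all powers of $p$. If
$\xi\ge\tau/2$, the second absorbs all powers of $p/\tau$. In both cases
$G\lesssim K$ and $|G_{\xi\xi}|\lesssim(1+\xi^{-1})K$. The last expression is
$O(\omega(\tau))$ for $\xi\le1$. All the upper bounds follow, after cutting
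$[\tau,\infty)$ into intervals of length $\sqrt\tau$.

For the lower bound, note that $G(\tau,1,\xi)\gtrsim K$ for $\xi\le\tau$. Also
$G(\tau,r-\tau+1,\xi)\gtrsim\tau^{-1/2}$ whenever
$\tau\le r\le\xi\le r+\sqrt\tau$.

(iii) We have $|H_r|+|H_{rrr}|\lesssim\tau^{-3/2}|r|e^{-|r|/\sqrt\tau}$. By the
mean value theorem, $H(\tau,p-\xi)-H(\tau,p+\xi)$ and its first two
$\xi$-derivatives are bounded by
$C\tau^{-3/2}(1+\xi)(p+\xi)e^{(\xi-p)/\sqrt\tau}$. Insert this in \eqref{Gforms}
and use $\xi/\sqrt\tau\le\xi/4$.
\end{proof}

By part (i),
\begin{equation}\label{Rreg}
\cR(T)\le\cR(t)\le\frac{\omega(t)}{\omega(T)}\cR(T)\qquad\text{for }0<t\le T .
\end{equation}
The next lemma shows that $G$ is convex near the wall. Its last inequality is of
Li--Yau type \cite{LY}.

\begin{lem}\label{convex}
Let $\tau\ge16$, $p>0$, $\psi=G(\tau,p,\cdot)$ and $\ell=\psi_\xi/\psi$. Then
$\psi_{\xi\xi}\le\ell^2\psi$ everywhere, and
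\[
\psi_{\xi\xi}>0\ \text{ on }(0,\tfrac\tau2],\qquad
\psi_{\xi\xi}\gtrsim(1+\ell^2)\psi\ \text{ on }[1,\tfrac\tau2],\qquad
\psi_{\xi\xi}\ge(\ell^2-\tau^{-1})\psi\ \text{ on }[\tfrac\tau2,\infty).
\]
Consequently, every bounded Lipschitz function $g$ vanishing on $[0,1]$ satisfies
\begin{equation}\label{hardy}
\int g^2|\psi_{\xi\xi}|\lesssim\int g_\xi^2\psi
+\frac1\tau\int_{\tau/2}^\infty g^2\psi\,d\xi .
\end{equation}
\end{lem}

\begin{proof}
Put $\alpha=\frac12-\frac\xi{2\tau}$ and $\beta=\frac p{2\tau}$. By
\eqref{Gforms}, $\ell=\alpha+\beta\coth\beta\xi$ and
\[
\frac{\psi_{\xi\xi}}\psi=\ell^2-\frac1{2\tau}-\frac{\beta^2}{\sinh^2\beta\xi}
=\alpha^2+2\alpha\beta\coth\beta\xi+\beta^2-\frac1{2\tau}.
\]
For $\xi\le\tau/2$ we have $\alpha\ge\frac14$, so the last expression is at least
$\frac1{32}+\beta^2$. If also $\xi\ge1$, then $0<\ell\le\frac32+\beta$. For
$\xi\ge\tau/2$ we have $\beta^2/\sinh^2\beta\xi\le\xi^{-2}\le1/(2\tau)$. This
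proves the pointwise bounds. They give
\[
c\int g^2\ell^2\psi-\frac1\tau\int_{\tau/2}^\infty g^2\psi\,d\xi
\le\int g^2\psi_{\xi\xi}=-2\int gg_\xi\ell\psi .
\]
By Young's inequality, $\int g^2\ell^2\psi$ is bounded by the right side of
\eqref{hardy}. Finally,
$|\psi_{\xi\xi}|\le(\ell^2+\tau^{-1}\mathbf 1_{\xi\ge\tau/2})\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Fix $T\ge16$ and $p>0$. For $t\le T-16$ put $\tau=T-t$ and
$\psi(t,\xi)=G(\tau,p,\xi)$. Then $\psi_t-\psi_\xi+\psi_{\xi\xi}=0$, and Lemma
\ref{kato} with $\tilde U=V$ gives
\begin{align}
\frac d{dt}\int\rho\psi&=-\int(1-V)\rho\,\psi_{\xi\xi}
+\frac12\int\rho^2\psi_{\xi\xi},\label{dual}\\
\frac d{dt}\int|\rho|\psi&\le-\int(1-V)|\rho|\psi_{\xi\xi}
+\frac12\int\rho|\rho|\psi_{\xi\xi}.\label{dualabs}
\end{align}
The following lemma is the key estimate of the paper.

\begin{lem}\label{key}
There are absolute constants $\epsilon_0\in(0,\frac12]$ and $C$ such that, if
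$E(s)\le\epsilon_0$ and $T\ge s+16$, then
\begin{gather}
\sup_{s\le t\le T-16}\int|\rho|\psi\le C\int|\rho(s)|\psi(s),\label{key1}\\
\int_s^{T-16}\Big|\int\rho^2\psi_{\xi\xi}\Big|\,dt
\le CE(s)\int|\rho(s)|\psi(s).\label{key2}
\end{gather}
\end{lem}

\begin{proof}
After a translation in $t$ we may take $s=0$. Put $\epsilon=E(0)$, which we may
assume positive. Then $|\rho|\le\epsilon V$, and all constants below are absolute.
Define
\begin{gather*}
M=\int|\rho|\psi,\qquad Q=\frac12\int\zeta^2\rho^2\psi,\qquad
D=\int\zeta^2\rho_\xi^2\psi,\qquad \kappa=\frac1T+\frac1{\tau^2},\\
J=\int_0^1|\rho|\psi_{\xi\xi}\,d\xi+\int_1^\infty e^{-\xi}(1+\ell^2)|\rho|\psi\,d\xi .
\end{gather*}
Note that $Q\le\epsilon M$ and $\int_0^{T-16}\kappa\,dt\le2$.

\smallskip
\emph{Step 1.} Let $N$ be any of $\rho^2$, $\rho|\rho|$ and $\rho^3/\epsilon$. We
claim that
\begin{equation}\label{nonlin}
\Big|\int N\psi_{\xi\xi}\Big|+\Big|\int\zeta^2N\psi_{\xi\xi}\Big|
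\lesssim D+\epsilon J+\epsilon\kappa M .
\end{equation}
The two integrals differ by $O(\epsilon J)$, so we consider the second. If
$t\le T/2$, then $1/\tau\le2/T$, and the claim follows from \eqref{hardy} with
$g=\zeta\rho$.

If $t\ge T/2$, let $\chi=1-\zeta(4\xi/\tau)$. Since $\tau/4\ge4$, we have
$\zeta^2=\chi^2\zeta^2+(1-\chi^2)$. The function $g=\chi\zeta\rho$ vanishes for
$\xi\ge\tau/2$, so \eqref{hardy} gives
\[
\int\chi^2\zeta^2|N||\psi_{\xi\xi}|\lesssim D+\epsilon J+\epsilon\tau^{-2}M .
\]
In the remaining part we integrate by parts twice:
\[
\Big|\int(1-\chi^2)N\psi_{\xi\xi}\Big|
=\Big|\int\big((1-\chi^2)N\big)_{\xi\xi}\psi\Big|
\lesssim\int_{\tau/4}^\infty
\big(\rho_\xi^2+\tau^{-2}\rho^2+|\rho||\rho_{\xi\xi}|\big)\psi\,d\xi .
\]
On this range Lemma \ref{interior}, with $d=\frac12\min\{\xi,\sqrt t\}$, gives
$|\rho_{\xi\xi}|\lesssim\epsilon(\xi^{-2}+t^{-1})\lesssim\epsilon\kappa$. This
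proves \eqref{nonlin}.

\smallskip
\emph{Step 2.} Lemma \ref{convex} and $1-V\sim e^{-\xi}$ give
$\int(1-V)|\rho|\psi_{\xi\xi}\ge cJ-Ce^{-\tau/2}M$. By \eqref{dualabs} and
\eqref{nonlin},
\begin{equation}\label{Mineq}
M'+cJ\le C(D+\epsilon J+\kappa M).
\end{equation}

\emph{Step 3.} Let $\tilde\psi=\zeta^2\psi$. Multiply
$\rho_t=\rho_\xi+(U\rho_\xi+V'\rho)_\xi$ by $\rho\tilde\psi$ and integrate by
parts, using $U=V+\rho$. We obtain
\[
Q'+\int U\rho_\xi^2\tilde\psi
=\frac12\int\rho^2\big(\tilde\psi_t-\tilde\psi_\xi+V\tilde\psi_{\xi\xi}+V''\tilde\psi\big)
+\frac13\int\rho^3\tilde\psi_{\xi\xi}.
\]
The expression in parentheses vanishes for $\xi\le1$ and equals
$(V-1)\psi_{\xi\xi}+V''\psi$ for $\xi\ge2$. It is bounded by
$Ce^{-\xi}(1+\ell^2)\psi$ for all $\xi\ge1$. The last integral equals
$\int\zeta^2\rho^3\psi_{\xi\xi}+O(\epsilon^2J)$. Since $U\gtrsim1$ for $\xi\ge1$,
\eqref{nonlin} yields
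\begin{equation}\label{Qineq}
Q'+cD\le C\epsilon(D+J+\kappa M).
\end{equation}

\emph{Step 4.} Add $C_1$ times \eqref{Qineq} to \eqref{Mineq}. Choosing first
$C_1$ large and then $\epsilon_0$ small, we find
\[
(M+C_1Q)'+\tfrac c2J\le C\kappa M .
\]
Gronwall's inequality gives $\sup M+\int_0^{T-16}J\,dt\lesssim M(0)$, and hence
\eqref{key1}. Integrating \eqref{Qineq} now gives
$\int_0^{T-16}D\,dt\lesssim\epsilon M(0)$. Then \eqref{key2} follows from
\eqref{nonlin}.
\end{proof}

\begin{lem}\label{propagate}
For $0\le t\le T-16$ we have $\|\rho(t)\|_{T-t}\lesssim\cR(T)$.
\end{lem}

\begin{proof}
By Theorem \ref{T1} there is a smallest $s_0\ge0$ with $E(s_0)\le\epsilon_0$. For
$t\le\min\{s_0,T-16\}$ we have $\omega(T-t)\lesssim\omega(T)$. Hence
\eqref{dualabs} and Lemma \ref{kernel}(ii) give
\[
\|\rho(t)\|_{T-t}\le\|\rho_0\|_T
+C\int_0^t\big(\|\rho(t')\|_{T-t'}+E_0\,\omega(T)\big)\,dt' .
\]
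Gronwall's inequality proves the claim for these $t$. For larger $t$, apply
\eqref{key1} with $s=s_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Let $t\ge1$ and $\xi\ge\xi_1$, and apply Lemma \ref{interior} with $d=\xi_1/2$. On
$\mathcal Q$ we have $G(16,\xi,\xi')\gtrsim1$. By Lemma \ref{propagate} and
\eqref{Rreg},
\[
|\rho(t,\xi)|\lesssim\sup_{t-1\le t'\le t}\|\rho(t')\|_{16}
\lesssim\cR(t+15)\le\cR(t).
\]
By \eqref{Rreg}, $e^{t'-t}\cR(t')\lesssim\cR(t)$ for $1\le t'\le t$. Also
$e^{-t}E_0\lesssim\cR(t)$. Lemma \ref{wall} on $[1,t]$ therefore gives
$|\phi|\lesssim\cR(t)V^2$ for $\xi\le\xi_1$. Thus $E(t)\lesssim\cR(t)$, and Theorem
\ref{T1} gives the bound in physical coordinates. If $E_0\le\epsilon_0$, then
$s_0=0$ and $\frac12\le U/V\le\frac32$, so all constants are absolute.
\end{proof}

\section{Sharp Asymptotics}

\subsection{Asymptotics in von Mises coordinates}
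We may assume $u_0\ne\bar u$, so that $\cR\gtrsim\omega$. Condition \eqref{loc} is
equivalent to $\int\xi e^{\xi/2}|\rho_0|<\infty$. Indeed $1-V\le e^{-\xi}$, and
either condition makes $u_0-1$ integrable, so that $\xi(0,y)-y$ is bounded. By
Lemma \ref{kernel}(i) and monotone convergence, $\cR\sim\omega$ on $[1,\infty)$ if
\eqref{loc} holds, and $\cR/\omega\to\infty$ otherwise.

If \eqref{loc} holds, we divide the estimate of Lemma \ref{propagate} by
$\omega(T)$ and let $T\to\infty$. This gives
\begin{equation}\label{moment}
\sup_{t\ge0}\ e^{t/4}\int\xi e^{\xi/2}|\rho(t)|<\infty .
\end{equation}

\begin{lem}\label{far}
If \eqref{loc} holds, the limit $\gamma$ exists and is finite, and we put
$h(T,p)=\gamma\,\omega(T)pe^{-p/2}$. Otherwise put $h(T,p)=S(T)\rho_0(p)$. In both
cases, as $T\to\infty$ and uniformly in $p>0$,
\[
|\rho(T,p)-h(T,p)|\le\big(Ce^{-p/2}+o(1)\big)\cR(T).
\]
\end{lem}

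\begin{proof}
\emph{Step 1.} We have
$\rho_t-\rho_\xi-\rho_{\xi\xi}=((V-1)\rho+\frac12\rho^2)_{\xi\xi}$. By Theorem
\ref{T2}, Lemma \ref{interior} and \eqref{Rreg}, the functions
$\rho,\rho_\xi,\rho_{\xi\xi}$ are $O(\cR(T))$ on $[T-16,T]\times[1,\infty)$ for
large $T$. Hence, for $T-16\le t\le T$ and all $\xi>0$,
\[
|(\partial_t-\partial_\xi-\partial_\xi^2)(\zeta\rho)|+|\rho-\zeta\rho|
\lesssim\big(e^{-\xi/2}+\cR(T)\big)\cR(T).
\]
Since $S(\tau)1\le1$ and $S(\tau)e^{-\xi/2}\le e^{-p/2}$, Duhamel's formula gives
\[
|\rho(T,p)-S(16)\rho(T-16)(p)|\lesssim\big(e^{-p/2}+\cR(T)\big)\cR(T).
\]

\emph{Step 2.} Fix $s\ge1$ with $E(s)\le\epsilon_0$, and integrate \eqref{dual}
over $[s,T-16]$. By \eqref{key2} and Lemma \ref{propagate}, the quadratic term
contributes $O(E(s)\cR(T))$. For the linear term we use Theorem \ref{T2},
\eqref{Rreg}, Lemma \ref{kernel}(iii) and
\[
\frac{\omega(t)\omega(\tau)}{\omega(T)}=\Big(\frac1t+\frac1\tau\Big)^{3/2}.
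\]
Its contribution is at most
\[
C\cR(T)e^{-p/2}\int_s^{T-16}(t^{-3/2}+\tau^{-3/2})(1+p)e^{-p/\sqrt\tau}\,dt
\lesssim\cR(T)e^{-p/2}\big((1+p)s^{-1/2}+1\big).
\]
Together with Step 1, this gives
\begin{equation}\label{froms}
|\rho(T,p)-S(T-s)\rho(s)(p)|\le C\big(e^{-p/2}+E(s)+s^{-1/2}+\cR(T)\big)\cR(T),
\end{equation}
with $C$ independent of $s$, $T$ and $p$.

\smallskip
\emph{Step 3.} Suppose that \eqref{loc} fails. Given $\delta>0$, Lemma \ref{rough}
provides $L$ such that $(e^{-\xi}+|\rho|)|\rho|\le\delta|\rho|+C\mathbf 1_{[0,L]}$
for all $t$. Integrate \eqref{dual} over $[0,s]$, and use Lemmas \ref{kernel} and
\ref{propagate}:
\[
|S(T-s)\rho(s)-S(T)\rho_0|\le C_s\delta\,\cR(T)+C_{s,L}\,\omega(T).
\]
The left side is therefore $o(\cR(T))$ for fixed $s$, uniformly in $p$. Letting
$T\to\infty$ and then $s\to\infty$ in \eqref{froms} proves the lemma in this case.

\smallskip
\emph{Step 4.} Suppose that \eqref{loc} holds, and put
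$\gamma(s)=(4\pi)^{-1/2}e^{s/4}\int\xi e^{\xi/2}\rho(s)$. By Lemma
\ref{kernel}(i), \eqref{moment} and Dini's theorem,
\[
\omega(T)^{-1}S(T-s)\rho(s)(p)\to\gamma(s)pe^{-p/2}\qquad(T\to\infty)
\]
uniformly in $p$. Comparing \eqref{froms} for two values $s,s'$, we obtain
\[
\limsup_{s,s'\to\infty}|\gamma(s)-\gamma(s')|\le C/p\qquad\text{for every }p>0 .
\]
Thus $\gamma(s)$ converges, and we conclude from \eqref{froms} as in Step 3.
\end{proof}

We turn to the region near the wall. The linearization of the equation for $\phi$
is $\cL_0\phi=0$, where
\[
\cL_0=\partial_t-\partial_\xi-V\partial_\xi^2+A_0,\qquad A_0=(1-V)/V^2 .
\]
For $0\le\mu\le\frac12$ put $\nu=\frac12-\mu$, so that $\lambda=\frac14-\nu^2$.
Define
\[
F_\mu(\xi)=e^{-\xi/2}\frac{\sinh\nu\xi}\nu,\qquad
\varphi_\mu(y)=\bar uP_\mu-\bar u'\int_0^yP_\mu\,dy',\qquad
\Phi_\mu(\xi)=\varphi_\mu(z(\xi)),
\]
with $F_{1/2}=\xi e^{-\xi/2}$. Lemma \ref{profiles} in Appendix A shows that,
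uniformly in $\mu$,
\begin{equation}\label{Phi}
\cL_0(e^{-\lambda t}\Phi_\mu)=0,\qquad \Phi_\mu>0,\qquad
|\Phi_\mu-F_\mu|\lesssim e^{-\xi/2}.
\end{equation}
It also shows that $\Phi_\mu/V^2$ and $V\Phi_\mu''$ extend continuously to
$(\mu,\xi)\in[0,\frac12]\times[0,\infty)$.

Define a signed measure $\sigma_T$ on $[0,\frac12]$ as follows. If \eqref{loc}
holds, $\sigma_T$ is the point mass $\gamma\,\omega(T)$ at $\frac12$. Otherwise it
is the image of $K(T,\eta)\rho_0(\eta)\,d\eta$ under $\eta\mapsto\mu(T,\eta)$. By
Lemma \ref{kernel}(ii), its total variation is $O(\cR(T))$. Locally uniformly in
$(t,p)\in\mathbb R\times[0,\infty)$, we have
\begin{equation}\label{modes}
h(T+t,p)=\int e^{-\lambda t}F_\mu(p)\,d\sigma_T(\mu)+o(\cR(T)).
\end{equation}
This is clear if \eqref{loc} holds. Otherwise, by \eqref{gauss} and
\eqref{Rexplicit}, the range $\eta\ge T+T^{2/3}$ contributes $o(\cR(T))$ to both
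sides. On the remaining range \eqref{Gforms} gives, uniformly,
\[
G(T+t,p,\eta)=K(T,\eta)\big(e^{-\lambda t}F_\mu(p)+o(1)\big),\qquad\mu=\mu(T,\eta).
\]
This proves \eqref{modes}. The same argument applies with $|\rho_0|$ in place of
$\rho_0$.

\begin{lem}\label{near}
For every $L>0$, as $T\to\infty$,
\[
\sup_{0<\xi\le L}\frac1{V^2}
\Big|\phi(T,\xi)-\int\Phi_\mu(\xi)\,d\sigma_T(\mu)\Big|=o(\cR(T)).
\]
\end{lem}

\begin{proof}
It suffices to prove this along a subsequence of any sequence $T_n\to\infty$.

\smallskip
\emph{Step 1.} For $t\le0$ put $\phi_n(t,\xi)=\phi(T_n+t,\xi)/\cR(T_n)$. By Theorem
\ref{T2}, \eqref{Rreg}, Lemma \ref{interior} and the equation, a subsequence
converges in $C^2_{\rm loc}((-\infty,0]\times(0,\infty))$. Its limit satisfies
\[
\cL_0\phi_\infty=0,\qquad|\phi_\infty|\lesssim e^{-t/4}V^2 .
\]
We may also assume that $\sigma_{T_n}/\cR(T_n)$ converges weakly to a measure
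$\sigma$. Lemma \ref{far} and \eqref{modes} give
\[
\Big|\frac{\phi_\infty}V-\int e^{-\lambda t}F_\mu\,d\sigma\Big|\lesssim e^{-\xi/2-t/4}.
\]
Let $\Psi=\int e^{-\lambda t}\Phi_\mu\,d\sigma$ and $w=\phi_\infty-\Psi$. By
\eqref{Phi} and $\lambda\le\frac14$,
\[
\cL_0w=0,\qquad w(t,0)=0,\qquad|w|\le C_0e^{-\xi/2-t/4}\qquad(t\le0).
\]

\emph{Step 2.} We show that $w=0$. A computation gives
\[
\cL_0e^{-\xi/2-t/4}=(1-V)\big(\tfrac14+V^{-2}\big)e^{-\xi/2-t/4}.
\]
Fix $r>0$ and let $\delta=1-V(r)$. Then $e^{-\xi/2-t/4-\delta t}$ is a
supersolution for $0<\xi\le r$. The maximum principle on $[t_0,0]\times[0,r]$
yields
\[
|w|\le C_0e^{-t/4}\Big(\frac{\Phi_{1/2}(\xi)}{e^{r/2}\Phi_{1/2}(r)}
+e^{-\xi/2-\delta(t-t_0)}\Big).
\]
By \eqref{Phi}, $e^{r/2}\Phi_{1/2}(r)=r+O(1)$. Letting $t_0\to-\infty$ and then
$r\to\infty$ gives $w=0$.

\smallskip
\emph{Step 3.} It remains to make the convergence uniform up to the wall. Evaluate
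the coefficients of $\cL$ at $T_n+t$. On $[t_0,0]\times(0,\xi_1]$,
\[
\cL(\phi_n-\Psi)=\rho\Psi_{\xi\xi}+(A_0-A)\Psi\to0
\]
uniformly, because $|\rho|\le EV$ and $|A-A_0|\lesssim E/V^2$. By Lemma
\ref{wall},
\[
\limsup_{n\to\infty}\ \sup_{\xi\le\xi_1}
\frac{|\phi_n(0,\xi)-\Psi(0,\xi)|}{V^2}\lesssim e^{t_0}e^{-t_0/4}.
\]
Let $t_0\to-\infty$. Then $\phi_n(0)/V^2\to\Psi(0)/V^2$ uniformly on $(0,L]$. Since
$\Phi_\mu/V^2$ is jointly continuous,
$\cR(T_n)^{-1}\int\Phi_\mu V^{-2}\,d\sigma_{T_n}$ has the same uniform limit.
\end{proof}

\subsection{Asymptotics in physical coordinates}
The definition of $\varphi_\mu$ says that
$\varphi_\mu/\bar u^2=(\bar u^{-1}\int_0^yP_\mu\,dy')'$. Therefore
\[
P_\mu(z)=\frac{\varphi_\mu(z)}{\bar u(z)}
+\bar u'(z)\int_0^z\frac{\varphi_\mu}{\bar u^2}\,dz' .
\]
In \eqref{phys} we have $\rho=(1+O(E))\phi/V$, $U=(1+O(E))V$ and $d\xi'=V\,dz'$.
By \eqref{shift}, for bounded $y$,
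\[
\bar u(z)-\bar u(y)=\bar u'(z)(z-y)+O(E^2y),\qquad P_\mu(z)=P_\mu(y)+O(Ey).
\]
Since $E\lesssim\cR\to0$, Lemma \ref{near} gives, uniformly for bounded $y$,
\begin{equation}\label{innerall}
u(x,y)-\bar u(y)=\int P_\mu(y)\,d\sigma_x(\mu)+o(\cR(x))\,\bar u(y).
\end{equation}
For $y\ge1$ we have $\xi(x,y)\sim y$. Lemma \ref{far}, \eqref{phys} and
\eqref{shift} give, uniformly for $y\ge1$,
\begin{equation}\label{outerall}
|u(x,y)-\bar u(y)-h(x,\xi(x,y))|\le\big(Ce^{-cy}+o(1)\big)\cR(x).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
The expansion \eqref{asy1} follows from \eqref{innerall} and \eqref{outerall},
since $pe^{-p/2}$ and $P_{1/2}$ vanish at infinity.

Now let $U_0\ge\tilde U_0$ be distinct data satisfying \eqref{loc}. Put
$w=U-\tilde U$ and $m=\frac12(U+\tilde U)$. The function $\psi=\xi e^{-\xi}$
satisfies $-\psi'+m\psi''\le(1+m)\psi$. Lemma \ref{kato} and Gronwall's inequality
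give $w_-=0$. The strong maximum principle then gives $w>0$ for $t,\xi>0$.

By \eqref{moment} and Lemma \ref{interior}, $|m-1|\lesssim e^{-\xi/2}$ for
$t,\xi\ge1$. For $L\ge1$ let $\vartheta=e^{\xi/2}(\xi-\sqrt{L\xi})$. For $t\ge1$
and $\xi\ge L$,
\[
\tfrac14\vartheta-\vartheta'+m\vartheta''
=\tfrac14\sqrt L\,\xi^{-3/2}e^{\xi/2}+(m-1)\vartheta''
\ge\tfrac14\xi^{-3/2}e^{\xi/2}-C\xi,
\]
with $C$ independent of $L$. Fix $L$ so large that the right side is positive on
$[L,\infty)$. Since $\vartheta(L)=0<\vartheta'(L)$, we have for $t\ge1$
\[
\frac d{dt}\Big(e^{t/4}\int_L^\infty w\vartheta\,d\xi\Big)
=e^{t/4}\Big((mw\vartheta')(t,L)
+\int_L^\infty w\big(\tfrac14\vartheta-\vartheta'+m\vartheta''\big)d\xi\Big)\ge0 .
\]
The integration by parts is justified at infinity by a cutoff and \eqref{moment}.
As $\vartheta\le\xi e^{\xi/2}$, we conclude that
\[
\sqrt{4\pi}\,\big(\gamma[u_0]-\gamma[\tilde u_0]\big)
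\ge\int_L^\infty w(1,\xi)\vartheta\,d\xi>0 .
\]
The last assertion of the theorem follows from $\gamma[\bar u]=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
We have already seen that $\cR/\omega\to\infty$. Formulas \eqref{inner} and
\eqref{outer} follow from \eqref{innerall} and \eqref{outerall}. The upper bound
in \eqref{twosided} is contained in Theorem \ref{T2}.

For the lower bound, the sign assumption gives $\rho_0=\pm|\rho_0|+O(e^{-\xi})$
with a fixed sign. The error term contributes $O(\omega)=o(\cR)$. So \eqref{inner}
and \eqref{outer} hold with $\pm|\rho_0|$ in place of $\rho_0$.

Suppose that $\sup_y|u(x_n,y)-\bar u(y)|=o(\cR(x_n))$ for some $x_n\to\infty$. For
large $n$ choose $p_n$ with $S(x_n)|\rho_0|(p_n)\ge\frac12\cR(x_n)$. By
\eqref{outer}, the sequence $p_n$ is bounded. Then \eqref{modes}, applied to
$|\rho_0|$, gives $\int K(x_n,\cdot)|\rho_0|\gtrsim\cR(x_n)$. Since
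$\min_\mu P_\mu(1)>0$, this contradicts \eqref{inner} at $y=1$.
\end{proof}

\section{Appendix A}

\begin{lem}\label{profiles}
The statements \eqref{Phi} hold, and $\Phi_\mu/V^2$ and $V\Phi_\mu''$ extend
continuously to $[0,\frac12]\times[0,\infty)$. Moreover $P_\mu>0$ on $(0,\infty)$,
and $P_{1/2}(y)\to0$ as $y\to\infty$.
\end{lem}

\begin{proof}
We drop the index $\mu$. All bounds are uniform in $\mu$.

\smallskip
\emph{Step 1.} From $P'+P=Z$ and $\bar u''=-\bar u'$ we get
$\varphi'+\varphi=\bar uZ$. Thus
\begin{equation}\label{varphi}
\varphi(y)=\int_0^ye^{s-y}\bar u(s)Z(s)\,ds,
\end{equation}
and \eqref{Z} gives $Z'=-\lambda\varphi$. In the variable $\xi$ these relations
read $\Phi'+\Phi/V=Z$ and $VZ_\xi=-\lambda\Phi$. Hence
\[
V\Phi''+\Phi'-A_0\Phi=-\lambda\Phi,
\]
which is the equation in \eqref{Phi}. By \eqref{varphi}, $\Phi/V^2$ is continuous
up to $\xi=0$. The relations above then give the continuity of $\Phi'$ and
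$V\Phi''$.

\smallskip
\emph{Step 2.} Let $\sh(y)=\nu^{-1}\sinh\nu y$, with $\sh(y)=y$ if $\nu=0$. Then
\begin{equation}\label{sinh}
\sh(y)\le ye^{\nu y},\qquad \sh(y-s)=e^{-\nu s}\sh(y)-e^{-\nu y}\sh(s),\qquad
\cosh\nu y=\nu\,\sh(y)+e^{-\nu y}.
\end{equation}
The function $q=e^{y/2}Z$ solves $q''=(\nu^2+\lambda e^{-y})q$ with $q(0)=b$ and
$q'(0)=b/2$. So
\[
q(y)=b\cosh\nu y+\tfrac b2\sh(y)+\lambda\int_0^y\sh(y-s)e^{-s}q(s)\,ds .
\]
It follows that $q>0$ and, by Gronwall's inequality, that
$q\lesssim(1+y)e^{\nu y}$. This proves the positivity of $P$ and $\Phi$, and the
decay of $P_{1/2}$. Inserting \eqref{sinh} in the integral equation gives
$q=k_0\,\sh+O(1)$, where
\[
k_0=b(1-\mu)+\lambda\int_0^\infty e^{-(1+\nu)s}q\,ds
=\lim_{y\to\infty}e^{-\nu y}(q'+\nu q).
\]
A second solution of the equation for $q$ is
\[
j(y)=\sum_{k\ge0}\frac{\lambda^ke^{-(\nu+k)y}}{k!\,(1+2\nu)_k}.
\]
The Wronskian $q'j-qj'$ is constant. Evaluating it at infinity and at zero, and
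using \eqref{P}, we find
\[
k_0=b\big(\tfrac12j(0)-j'(0)\big)=(1-\mu)e^\mu .
\]

\emph{Step 3.} Since $\bar uq=k_0\,\sh+O(1)$, \eqref{varphi} and \eqref{sinh} give
\[
e^{y/2}\varphi(y)=k_0\int_0^ye^{-s/2}\sh(y-s)\,ds+O(1)=e^\mu\sh(y)+O(1).
\]
For $\xi=y-\bar u(y)$, that is $y=z(\xi)$, \eqref{sinh} also gives
\[
e^{y/2}F_\mu(\xi)=e^{\mu\bar u(y)}\sh(y)+O(1)=e^\mu\sh(y)+O(1).
\]
Thus $|\Phi-F_\mu|\lesssim e^{-\xi/2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{tails}}]
The listed cases are exactly those in which \eqref{loc} fails. We have
$\xi(0,y)/y\to1$, and $y-\xi(0,y)\to\int_0^\infty(1-u_0)\,dy$ if $\mu>0$. Hence
$\rho_0(\eta)=(B'+o(1))\eta^\beta e^{-\mu\eta}$. A bounded range of $\eta$
contributes $O(\omega(x))=o(r(x))$ to $\sigma_x$. For the rest we use
\[
K(x,\eta)e^{-\mu\eta}=e^{-\mu(1-\mu)x}\,\frac\eta x\,H\big(x,\eta-(1-2\mu)x\big).
\]
If $\mu<\frac12$, the Gaussian concentrates at $\eta/x=1-2\mu$. If $\mu=\frac12$,
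the mass concentrates at $\eta/x=0$ and equals
\[
(B'+o(1))\frac{\omega(x)}{\sqrt{4\pi}}\int_1^\infty\eta^{1+\beta}e^{-\eta^2/4x}\,d\eta .
\]
In each case $\sigma_x/r(x)$ converges weakly to the point mass $cB'$ at $\mu$, and
$\int K(x,\cdot)|\rho_0|\sim r(x)$. The last term of \eqref{Rexplicit} is
$O(x^\beta e^{-\mu x})=O(r(x))$. Thus $\cR\sim r$, and Theorem \ref{T4} applies.
\end{proof}

\begin{lem}\label{algebraic}
Assume \eqref{data} and $y^{m/2}(u_0-\bar u)\in L^2$ for some $m\ge0$. Then
\[
\cR(x)\le C_m\big(E_0+\|\xi^{m/2}\rho_0\|_{L^2}\big)x^{-m/2-1/4}\qquad(x\ge1),
\]
and $\cR(x)=o(x^{-m/2-1/4})$. There are such data for which $\sup_y|u-\bar u|$ is
not $O(x^{-m/2-1/4-\delta})$ for any $\delta>0$.
\end{lem}

\begin{proof}
The assumption is equivalent to $\xi^{m/2}\rho_0\in L^2$. Since
$G(x,p,\xi)\le H(x,\xi-p-x)$, splitting at $\xi=x/2$ and using the Cauchy--Schwarz
inequality give
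\[
\|\rho_0\|_x\le CE_0e^{-x/16}+Cx^{-1/4}\|\rho_0\|_{L^2(x/2,\infty)},
\]
with $C$ absolute. Both upper bounds follow.

For the last claim, take a nonzero $0\le\theta\in C_c^\infty(0,1)$, put $x_n=4^n$,
and let
\[
\rho_0(\xi)=\sum_{n\ge1}\frac1n\,x_n^{-m/2-1/4}\,
\theta\Big(\frac{\xi-x_n}{\sqrt{x_n}}\Big).
\]
The corresponding $u_0$ satisfies \eqref{data} but not \eqref{loc}, and
$\xi^{m/2}\rho_0\in L^2$. By \eqref{twosided} and \eqref{Rexplicit}, the error at
$x_n$ is at least $cn^{-1}x_n^{-m/2-1/4}$ for large $n$.
\end{proof}

\end{document}
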